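\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nsys}{\ell^{ns}_{sys}}
\newcommand{\Prob}{\mathrm{Prob}_{\rm WP}^g}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\newcommand{\qd}{q^{\rm dis}}
\DeclareMathOperator{\area}{Area}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\title[Large deviations for the non-simple systole]{Large deviations for the non-simple systole of random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

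\begin{abstract}
We determine the upper tail of the non-simple systole of a Weil-Petersson random closed hyperbolic surface of large genus $g$. For every $\eps>0$, uniformly in $\log g-\log\log g\leq L\leq(2-\eps)\log g$, the probability that all non-simple closed geodesics are longer than $L$ is
$\exp\big(-(1+o(1))\frac{e^L}{8\pi^2g}\min\{L,\,2\log g-L\}\big)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a closed hyperbolic surface of genus $g\geq2$. Its \emph{non-simple systole} $\nsys(X)$ is the least length of a primitive closed geodesic that crosses itself. The minimum is attained by a figure-eight \cite[Theorem 4.2.4]{Buser}, and it is $O(\log g)$ on the whole moduli space $\M_g$ (see \cite[Section 2.4]{HSWX}). We study its distribution under the Weil-Petersson probability measure $\Prob$, in the setting introduced by Mirzakhani \cite{Mirz13}.

Nie, Wu and Xue \cite{NWX} showed that $(1-\eps)\log g<\nsys<2\log g$ with high probability. He, Shen, Wu and Xue \cite{HSWX} then proved that
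\[M_g=\nsys-(\log g-\log\log g)\]
is tight. Recently Huang \cite{Huang} found the limit law: $\Prob(M_g>t)\to\exp(-e^t/8\pi^2)$ for fixed $t$. The same paper proves $\Prob(M_g>t)\leq Ce^{-t}$ for $0\leq t\leq\frac1{20}\log g$, and deduces the convergence of all polynomial moments. We show that the tail is doubly exponential, and find its rate up to length $(2-\eps)\log g$. Put
\[\Lambda(L)=\Lambda_g(L)=\frac{e^L}{8\pi^2g}\cdot\min\{L,\ 2\log g-L\}.\]

\begin{theorem}\label{mt-1}
For any $\eps,\eta\in(0,1)$, all sufficiently large $g$ and all $0\leq L\leq(2-\eps)\log g$,
\[(1-\eta)\,e^{-(1+\eta)\Lambda(L)}\leq\Prob\big(X\in\M_g;\ \nsys(X)>L\big)\leq(1+\eta)\,e^{-(1-\eta)\Lambda(L)}.\]
\end{theorem}

Taking $L=\log g-\log\log g+t$ recovers the main theorem of \cite{HSWX} and Huang's limit law. Further out, for fixed $t\in\mathbb R$ and $0<a<1$, we get
\begin{align*}
\Prob(\nsys>\log g+t)&=g^{-e^t/(8\pi^2)+o(1)},\\
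\Prob(\nsys>(1+a)\log g)&=\exp\Big(-(1+o(1))\,\frac{1-a}{8\pi^2}\,g^a\log g\Big).
\end{align*}
The estimates of \cite{Huang} bound these probabilities by $O(1/\log g)$ and by a power of $g$, respectively.

\begin{rem*}
For $L\leq\log g$, the rate $\Lambda(L)$ is asymptotic to the expected number of figure-eights of length at most $L$ \cite[Proposition 3.1]{HSWX}. For $L\geq(1+\eps)\log g$ it is smaller by a definite factor, so the Poisson prediction fails. The reason is that it becomes cheaper to remove all closed geodesics shorter than $L-\log g$, and with them all figure-eights that wind around them. The constant $2$ in the range cannot be increased, since $\Lambda(2\log g)=0$. We do not determine the probability for $L\geq(2-o(1))\log g$.
\end{rem*}

One consequence is the convergence of exponential moments in the full range.

\begin{theorem}\label{mt-2}
For every $\theta>-1$,
\[\lim_{g\to\infty}\E\big[e^{\theta M_g}\big]=(8\pi^2)^\theta\,\Gamma(1+\theta).\]
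\end{theorem}

\begin{proof}
By Theorem \ref{mt-1}, $e^{M_g}/8\pi^2$ converges in law to a standard exponential variable, so only uniform integrability is needed. For $t\leq0$, \cite[Proposition 3.1]{HSWX} gives $\Prob(M_g\leq t)\leq Ce^t$. For $0\leq t\leq\frac12\log g$, Theorem \ref{mt-1} gives $\Prob(M_g>t)\leq2\exp(-ce^t)$. The remaining event has probability at most $2\exp(-c\sqrt g)$, and on it $M_g=O(\log g)$.
\end{proof}

\begin{rem*}
(1) Huang \cite{Huang} proved this for $\theta$ below an unspecified positive constant, and showed that the limit is infinite for $\theta\leq-1$.

(2) The event in Theorem \ref{mt-1} was known to be non-empty: Cai \cite{Cai} constructs surfaces of every large genus with systole at least $\log g-12\log\log g$. We know of no earlier lower bound for its probability beyond the window of \cite{Huang}.
\end{rem*}

\noindent\textbf{Strategy of the proof.} Moment methods leave an additive error, which is far larger than the probabilities above. We estimate instead the logarithmic derivative of the probability in $L$. By Mirzakhani's integration formula, the derivative is an integral over pairs of pants of the volume $q$ of complementary surfaces having no short figure-eight. We therefore need to know that $q$, suitably normalized, hardly changes when a pair of pants is removed, with an error that is small \emph{relative to $q$}. This is Theorem \ref{t-comp}.

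To compare two such volumes we cut both surfaces along long simple arcs until the topological types and boundary lengths agree. On a surface with a spectral gap the number of long arcs is essentially deterministic, and gluing back along a random long arc rarely creates a short figure-eight. Each exceptional event is bounded by the volumes $q$ of smaller surfaces, multiplied by a negative power of $g$. A maximum principle for a weighted supremum of $q$ over all types then closes the estimates.

The scheme is modelled on switching arguments for random regular graphs \cite{MWW}, and on the inductive proofs of the local lemma and of Janson's inequality \cite{AS}. Our bound for surfaces without a spectral gap follows Mirzakhani's treatment of the Cheeger constant \cite{Mirz13}. The count of arcs is a form of Huber's spectral method (see \cite[Chapter 9]{Buser}).

\medskip
\noindent\textbf{Notations.} We write $f\prec h$ or $f=O(h)$ if $|f|\leq Ch$, and $f\asymp h$ if $f\prec h\prec f$. Constants may depend on the parameters $\eps,\delta,\kappa$ of Section \ref{s-vol}, and $g$ is always large in terms of these. We put $a_\pm=\max\{\pm a,0\}$.

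\medskip
\noindent\textbf{Plan of the paper.} Section \ref{s-pre} collects known results. Section \ref{s-vol} introduces the volumes $q$, Section \ref{s-count} counts arcs, and Section \ref{s-comp} proves the comparison theorem. The two inequalities of Theorem \ref{mt-1} are proved in Sections \ref{s-low} and \ref{s-upp}.

\section{Preliminaries}\label{s-pre}
Surfaces are compact, oriented and hyperbolic, with geodesic boundary. A subsurface $Y$ of $Z$ is a union of pieces obtained by cutting along disjoint simple closed geodesics, and $Z\setminus Y$ is the union of the other pieces.

\subsection{Mirzakhani's integration formula}
Let $\M_{h,n}(b)$ be the moduli space of surfaces of genus $h$ with labelled boundary lengths $b=(b_1,\dots,b_n)$. Let $V_{h,n}(b)$ be its Weil-Petersson volume, $V_{h,n}=V_{h,n}(0)$ and $V_g=V_{g,0}$.

\begin{theorem}[{\cite[Section 7]{Mirz07}}]\label{t-int}
Let $\Gamma$ be an ordered simple multicurve. The integral over moduli space of a sum over the mapping class group orbit of $\Gamma$ equals, up to a factor $C_\Gamma\leq1$, the integral of the summand over the lengths $y_i$ of the curves, their twists $t_i\in[0,y_i]$, and the moduli spaces of the pieces. The measure is the product of $\prod dy_i\,dt_i$ and the Weil-Petersson measures of the pieces.
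\end{theorem}

The summand may depend on the pieces and the twists, not only on the lengths. We need the value of $C_\Gamma$ only when $\Gamma$ cuts off a pair of pants with distinct cuffs and connected complement of large genus, and there it is $1$.

\subsection{Weil-Petersson volumes}
\begin{theorem}\label{t-vol}
Let $r=2h-2+n\geq1$.
\begin{enumerate}
\item \cite{Mirz07} $V_{h,n}(b)$ is a polynomial of degree $3h-3+n$ in the $b_i^2$, with positive coefficients.
\item \cite{MP19,NWX} $V_{h,n}(b)\leq V_{h,n}\prod_i\frac{\sinh(b_i/2)}{b_i/2}$, and the ratio of the two sides is $1-O_n(\sum b_i^2/h)$.
\item \cite[Theorem 1.2]{MZ} For fixed $n$, $V_{h,n}\sim c\,(4\pi^2)^r(r-1)!/\sqrt r$ as $h\to\infty$, with $c>0$ independent of $n$. By \cite[Lemma 24]{NWX}, it follows that $V_{h,n}\prec(4\pi^2)^r(r-1)!/\sqrt r$ uniformly in $h$ and $n$.
\end{enumerate}
\end{theorem}

By (1), $V_{h,n}(b)\leq\lambda^{3r}V_{h,n}(b/\lambda)$ for $\lambda\geq1$. With (2) and (3), this gives for each $0<\nu<1$
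\begin{equation}\label{e-smallvol}
V_{h,n}(b)\leq(C_\nu r)^r\,e^{\nu(b_1+\dots+b_n)/4}.
\end{equation}

\subsection{Figure-eight closed geodesics}
A \emph{figure-eight} is a closed geodesic with exactly one self-intersection. It lies in a unique pair of pants, and each pair of pants contains three of them. If the cuffs have lengths $y=(y_1,y_2,y_3)$, the one whose lobes go around the first two cuffs has length $\ell(y)$, where \cite[Section 4.2]{Buser}
\begin{equation}\label{e-eight}
\cosh\tfrac{\ell(y)}2=\cosh\tfrac{y_3}2+2\cosh\tfrac{y_1}2\cosh\tfrac{y_2}2.
\end{equation}
So $y_1+y_2\leq\ell(y)$, $y_3\leq\ell(y)$ and $\max y_i\geq\ell(y)/2-O(1)$. A shortest closed geodesic of a pair of pants is a cuff. Bers' theorem \cite[Chapter 5]{Buser} and \eqref{e-eight} give the following.

\begin{lemma}\label{l-bers}
A surface with $|\chi|\leq j$ and boundary length at most $j$ contains a figure-eight whose length is bounded in terms of $j$.
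\end{lemma}

\subsection{The McShane-Mirzakhani identity}\label{ss-gap}
Let $Z$ be connected, with $|\chi(Z)|\geq2$ and boundary components $\beta_i$ of lengths $b_i$. A pair of pants $P\subset Z$ having $\beta_i$ as a cuff is of one of two kinds.
\begin{itemize}
\item It is \emph{merging} if it has a second cuff $\beta_j$ on $\partial Z$, and one new cuff of length $y$. We put $\Delta(P)=(y-b_i-b_j)/2$.
\item It is \emph{splitting} if it has two new cuffs of lengths $y_1,y_2$. We put $\Delta(P)=(y_1+y_2-b_i)/2$.
\end{itemize}
In both cases, removing $P$ increases the boundary length by $2\Delta(P)$. The \emph{principal arc} of $P$ is the simple orthogeodesic in $P$ from $\beta_i$ to $\beta_j$, respectively from $\beta_i$ to itself. Its length $d$ satisfies, respectively,
\begin{equation}\label{e-trig}
\cosh d=\frac{\cosh\frac y2+\cosh\frac{b_i}2\cosh\frac{b_j}2}{\sinh\frac{b_i}2\sinh\frac{b_j}2},\qquad
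\sinh^2\frac d2=\frac{c_1^2+c_2^2+2c_1c_2\cosh\frac{b_i}2}{\sinh^2\frac{b_i}2},
\end{equation}
where $c_l=\cosh(y_l/2)$.

A simple essential arc, or an embedded lasso attached to $\partial Z$, \emph{generates} such a pair of pants. The new cuffs are homotopic to boundary curves of a regular neighbourhood, so $\Delta(P)$ is at most the length of the arc or lasso. Put $w_i=(\log(1/b_i))_+$. The collars of widths $w_i$ about the $\beta_i$ are embedded and disjoint, and their inner boundaries have lengths at most $b_i+1$. So initial and final segments in these collars can be left out of this bound, at the cost of adding $1$.

We identify $\beta_i$, by orthogonal projection in the universal cover, with the ideal points on the side of $Z$, modulo translation along $\beta_i$.

\begin{theorem}[{\cite[Sections 3 and 4]{Mirz07}}]\label{t-gap}
The pairs of pants $P$ with cuff $\beta_i$ determine disjoint open sets $G_i(P)\subset\beta_i$, called gaps. Each consists of one or two intervals, whose endpoints correspond to ends of lifts of the new cuffs. If the orthogonal ray from $p\in\beta_i$ meets itself or $\partial Z$, and its segment up to the first such time generates $P$, then $p\in G_i(P)$. In the merging and splitting cases, respectively,
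\[|G_i(P)|=b_i-\log\frac{\cosh\frac{b_j}2+\cosh\frac{b_i+y}2}{\cosh\frac{b_j}2+\cosh\frac{b_i-y}2},\qquad
|G_i(P)|=2\log\frac{e^{b_i/2}+e^{(y_1+y_2)/2}}{e^{-b_i/2}+e^{(y_1+y_2)/2}}.\]
\end{theorem}

From $\log(1+a)\leq a$ we get, in the two cases,
\begin{equation}\label{e-gap1}
\begin{aligned}
|G_i(P)|&\leq4e^{-y/2}\sinh\tfrac{b_i}2\big(\cosh\tfrac{b_j}2+e^{-y/2}\cosh\tfrac{b_i}2\big),\\
|G_i(P)|&\leq4e^{-(y_1+y_2)/2}\sinh\tfrac{b_i}2.
\end{aligned}
\end{equation}
Keeping the logarithm when $\Delta<0$, and using $|G_i(P)|\leq b_i$, we have in both cases
\begin{equation}\label{e-gap2}
|G_i(P)|\prec\min\{b_i,1\}\,(1+\Delta_-)\,e^{-\Delta_+}.
\end{equation}
We write $\mathcal G_i(D)=\sum_{\Delta(P)\leq D}|G_i(P)|$.

Let $\sigma$ be any oriented orthogeodesic from $\beta_i$ to $\partial Z$, simple or not, of length $d_\sigma$. The lift of $\partial Z$ at its end cuts off an ideal interval, which defines an interval $I_\sigma\subset\beta_i$ of length $B(d_\sigma)=2\log\coth(d_\sigma/2)$. These intervals are disjoint and contain no limit points \cite{Bas}. Therefore
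\begin{equation}\label{e-nest}
I_\sigma\subset G_i(P_\sigma)\quad\text{for a pair of pants $P_\sigma$ with}\quad\Delta(P_\sigma)\leq d_\sigma-w_i+1.
\end{equation}

\section{Surfaces without short geodesics}\label{s-vol}
Fix $0<\eps<\frac14$ and $0<\delta<\eps/10$, and put
\[\tau=\delta/20,\qquad\nu=\tau/100,\qquad S=g^\tau,\qquad T=S^3,\qquad A=8\pi^2g.\]

\begin{definition}
A surface belongs to $\cH=\cH_{L,x}$ if it contains no figure-eight of length at most $L$, and no interior simple closed geodesic of length at most $x$.
\end{definition}

This property passes to subsurfaces. Unless stated otherwise we assume
\begin{equation}\label{e-range}
\tfrac12\log g\leq L\leq(2-\eps)\log g,\qquad0\leq x\leq(1-\eps)\log g,
\end{equation}
and all estimates are uniform in $L$ and $x$.

\subsection{Normalized volumes}
A \emph{type} is a tuple $s=(h;b_1,\dots,b_n)$ with $n\geq1$, $b_i>0$, $2h-2+n\geq1$ and $k:=2g-2h-n\geq0$. Surfaces of this type have $|\chi|=2g-2-k$. We write $z=\sum b_i$, $\hat z=z+n$ and $\hat b_i=\max\{b_i,1\}$. Define
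\[\langle F\rangle_s=\frac{A^k}{V_g}\prod_{i=1}^n\frac{b_i}{2\sinh(b_i/2)}\int_{\M_{h,n}(b)}F\,dZ,\qquad q(s)=\langle\one_\cH\rangle_s.\]
For closed surfaces of genus $g$ the same formula gives $\E$. Let $\qd(s)$ be the volume of $\cH$, with the same normalization, summed over all disconnected surfaces without closed components that have the same $k$ and the same labelled boundary lengths.

Let $\kappa$ be a large constant, to be fixed in Subsection \ref{ss-max}. Define a weight, depending only on $(k,n,z)$, by
\begin{equation}\label{e-weight}
\log W(s)=2k+\kappa|n-2|+\frac zT+\frac{1-\nu}2\Big((2+10\nu)\log g+n-z\Big)_+,
\end{equation}
and put
\[\rho=\max\Big\{\sup_s\frac{q(s)}{W(s)},\ \exp(-g^{1-\eps/2})\Big\}.\]
All error terms will be measured against $\rho W$. We call $s$ \emph{admissible} if $k+n+z\prec g^{1-\eps/3}$.

\begin{lemma}\label{l-dis}
The following hold for all $L,x\geq0$.
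\begin{enumerate}
\item $q(s)\prec e^{3k/2}\leq W(s)^{3/4}$ for every type. In particular $\rho\prec1$.
\item Consider surfaces in $\cH$ with two components and given data $(k;b)$. Suppose the smaller component has $|\chi|=j$ and a prescribed set $I$ of boundary components, of total length $b_I$. Their normalized volume is at most
\[\min\big\{(Cj/g)^j\,e^{-\nu b_I/8}\rho W,\ \ g^Ce^{3k/2}2^{-j}\big\}.\]
\item For admissible data, the two-component surfaces in $\cH$ whose smaller component contains $\beta_i$ have normalized volume $\prec\frac{n^2}ge^{-\nu b_i/8}\rho W$. If $n\leq10$, then $\qd\prec\rho W/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Theorem \ref{t-vol} and the inequality $N!/(N-k)!\geq(N/e)^k$ for $N=2g-3$. The second bound in (2) follows in the same way, because $j!(r-j)!\leq2^{-j}r!$ for $j\leq r/2$.

For the first bound in (2), let $s'$ be the type of the larger component. Since $|I|\leq j+2$, we have $q(s')\leq\rho W(s')\leq C^je^{(1-\nu)b_I/2}\rho W$. The normalized volume is at most $q(s')$ times $A^{-j}\prod_I\frac{b_i}{2\sinh(b_i/2)}$ times the volume of the smaller moduli space. Now use \eqref{e-smallvol} and $\frac b{2\sinh(b/2)}\prec e^{-(1/2-\nu/8)b}$.

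In (3), the number of choices for $I\setminus\{i\}$ is at most $\big(e(n+j+1)/(j+1)\big)^{j+1}$. So the terms with $j\leq cg$, for a small constant $c>0$, contribute at most $e^{-\nu b_i/8}\rho W$ times
\begin{equation}\label{e-series}
\sum_{1\leq j\leq cg}C(n+j)\Big(\frac{C(n+j)}g\Big)^j\prec\frac{n^2}g.
\end{equation}
By the second bound in (2) and admissibility, the terms with $j>cg$ contribute at most $e^{-c'g}$, which is negligible. If $n\leq10$, the same computation applies to each component other than the largest, and each one gives a factor $O(1/g)$.
\end{proof}

\subsection{Pairs of pants along the boundary}
By Theorem \ref{t-int}, a sum over pairs of pants with cuff $\beta_i$ satisfies $\langle\sum_PF\rangle_s=\int\langle F\rangle_{s'}\,dm$. Here $s'$ is the type of $Z\setminus P$, the twists are uniform, and in the merging and splitting cases
\begin{equation}\label{e-dm}
dm=\frac{b_ib_j\sinh\frac y2}{2A\sinh\frac{b_i}2\sinh\frac{b_j}2}\,dy,\qquad
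dm=\frac{b_i\sinh\frac{y_1}2\sinh\frac{y_2}2}{A\sinh\frac{b_i}2}\,dy_1dy_2.
\end{equation}
Splitting pants with disconnected complement are bounded by the same measure, with the volume of disconnected surfaces in place of $\langle\cdot\rangle_{s'}$. In the two cases,
\begin{equation}\label{e-dm2}
dm\prec g^{-1}\hat b_i\hat b_j\,e^\Delta d\Delta,\qquad dm\prec g^{-1}\hat b_i\,e^\Delta dy_1d\Delta.
\end{equation}
For $\Delta\geq0$, \eqref{e-gap1} gives, respectively,
\begin{equation}\label{e-dm3}
|G_i(P)|\,dm\leq\frac{2b_ib_j\coth\frac{b_j}2}A(1+e^{-\Delta})\,d\Delta,\qquad|G_i(P)|\,dm\leq\frac{2b_i}A\,dy_1d\Delta.
\end{equation}
Let $W(s,\Delta)$ be the weight of the data $(k+1,n,z+2\Delta)$. Then $W(s')\asymp W(s,\Delta)$, and
\begin{equation}\label{e-wratio}
W(s,\Delta)\prec e^{(1-\nu)\Delta_-}W(s)\quad\text{for }\Delta_+\prec T.
\end{equation}

\begin{lemma}\label{l-adj}
Let $s$ be admissible and $1\leq D\prec T$. For $F\geq0$ supported in $(-\infty,D]$,
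\begin{equation}\label{e-adj}
\Big\langle\one_\cH\sum_{P\supset\beta_i}F(\Delta(P))\Big\rangle_s\prec\frac{\hat b_i\rho}g\int F(\Delta)(\hat z+\Delta_+)e^\Delta W(s,\Delta)\,d\Delta.
\end{equation}
For pants with disconnected complement, $\hat z+\Delta_+$ may be replaced by $n^2/g$. Moreover
\begin{equation}\label{e-gapsum}
\langle\one_\cH\,\mathcal G_i(D)\rangle_s\prec\frac{b_iD(\hat z+D)}g\,\rho W(s).
\end{equation}
\end{lemma}

\begin{proof}
If $Z\in\cH$ then $Z\setminus P\in\cH$. For connected complements use \eqref{e-dm2} and $q(s')\leq\rho W(s')$. Sum over $j$, or integrate over $0<y_1<b_i+2\Delta$. For disconnected complements use Lemma \ref{l-dis}(3), whose exponential factor makes the integral over $y_1$ bounded. Finally \eqref{e-gapsum} follows from \eqref{e-gap2}, \eqref{e-wratio} and \eqref{e-adj}.
\end{proof}

\subsection{Spectral gap}
Let $\hat Z$ be the complete surface obtained by attaching funnels to $Z$. Its $L^2$-spectrum below $\frac14$ consists of finitely many eigenvalues \cite{Bor}. Call $Z$ an \emph{expander} if at most one of them, counted with multiplicity, is smaller than $10^{-6}$.

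\begin{lemma}\label{l-exp}
If $s$ is admissible, the surfaces in $\cH$ that are not expanders have normalized volume $\prec g^{-10}\rho W(s)$.
\end{lemma}

\begin{proof}
Let $Z\in\cH$ be a non-expander, and put $r=|\chi(Z)|$. Apply Cheeger's inequality to the positive and negative parts of the second eigenfunction. This gives two disjoint connected compact domains $\Omega\subset\hat Z$ with $\ell(\partial\Omega)\leq\area(\Omega)/500$.

Fill in discs and straighten the boundary of $\Omega$. We obtain a subsurface $Y\subset Z$ with $\ell(\partial Y)\leq\ell(\partial\Omega)$ and $\area(\Omega)\leq\area(Y)+\ell(\partial\Omega)$. The last inequality is the isoperimetric inequality in the funnels of $\hat Y$; discs and annuli are excluded since their area is at most their perimeter. The two subsurfaces have disjoint interiors. So one of them satisfies
\[|\chi(Y)|\leq r/2,\qquad\ell(\partial Y)\leq|\chi(Y)|/20.\]

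Put $j_0=\lceil40/\eps\rceil$. We claim that some multicurve of length at most $j/10$ cuts $Z$ into exactly two pieces, the smaller having $|\chi|=j\geq j_0$. By Lemma \ref{l-bers}, any subsurface $Y'$ of $Z$ with $\ell(\partial Y')\leq|\chi(Y')|/10$ has $|\chi(Y')|\geq j_0$. If a component of $Z\setminus Y$ has $|\chi|\geq r/2$, cut along its common boundary with $Y$. Otherwise, the components of $Z\setminus Y$ have total $|\chi|$ at least $r/2$ and total boundary length at most $r/40+z\leq r/20$. One of them, $Y'$, then satisfies $\ell(\partial Y')\leq|\chi(Y')|/10$, and we cut along its common boundary with $Y$. This proves the claim.

Now apply Theorem \ref{t-int}. Each of the $p\leq j+2$ curves contributes the measure $4\sinh^2(y/2)\,dy/y\leq ye^ydy$. The total mass is at most
\[\sum_pe^{j/10}\frac{(j/10)^{2p}}{(2p)!}\leq e^{j/5}.\]
The cut surface has weight at most $C^jW(s)$. By Lemma \ref{l-dis}(2), the terms with $j\leq cg$ are bounded by $\rho W(s)$ times the part $j\geq j_0$ of the series \eqref{e-series}, which is $O(g^{-10})$. The other terms sum to at most $2^ng^Ce^{3k/2}\sum_{j>cg}e^{j/5}2^{-j}\leq e^{-c'g}$.
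\end{proof}

\section{Counting orthogeodesics}\label{s-count}
Let $J$ be a set of boundary indices and $z_J=\sum_{j\in J}b_j$. We assume $z_J\geq\frac1{10}$, and that either $1\notin J$, or $n=1$ and $b_1\geq1$. Put
\[N(D_1,D_2)=\sum_{D_1<d_\sigma-w_1\leq D_2}B(d_\sigma),\qquad N(D)=N(-\infty,D),\]
where $\sigma$ runs over the oriented orthogeodesics from $\beta_1$ to $\bigcup_{j\in J}\beta_j$.

\begin{proposition}\label{p-count}
There is an absolute constant $C_1\geq10$ such that the following hold with $t_0=C_1\log g$, for every expander $Z$ of admissible type and $t_0\leq D\prec T$.
\begin{enumerate}
\item $\displaystyle N(D)\geq\frac{2b_1z_J}A(D-t_0)\Big(1-O(g^{-\tau})-\frac{\mathcal G_1(D+1)}{b_1}-\sum_{j\in J}\frac{\mathcal G_j(D+1)}{z_J}\Big)$.
\item If $b_1\geq1$, then $\displaystyle N(t_0,D)\leq\frac{2b_1z_J}A\,D\,\big(1+O(g^{-\tau})\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
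Let $u$ be the signed distance from a boundary component, positive on the side of $Z$. Let $f_1$ be the indicator of the strip $w_1-1\leq u\leq w_1$ about $\beta_1$. Let $f_J$ be the indicator of the strips $-\log g-1\leq u\leq-\log g$ in the funnels of the $\beta_j$, $j\in J$. Let $M_t$ be the operator on $L^2(\hat Z)$ that averages over circles of radius $t$. We normalize Liouville measure so that it projects to area. For indicator functions, $(M_tf,f')$ is then the measure of the unit vectors in the first set whose geodesics lie in the second set at time $t$.

\emph{Step 1: factorization.} The operator $M_t$ is the spherical function $\varphi_t$ of the Laplacian, and $|\varphi_t(\lambda)|\prec e^{-ct}$ for $\lambda\geq10^{-6}$, with $c$ absolute. So if $C_1$ is large and $t\geq t_0$, then $M_t$ differs by at most $g^{-20}$ in norm from a symmetric operator of rank at most one. The unit vectors of $Z$ that leave $Z$ by time $t$ have measure at most $tz/\pi$, the flux through the boundary. Hence, for $t\prec T$,
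\[(M_t\one_Z,\one_Z)=\area(Z)+O(tz)=4\pi g\,(1+O(g^{-\tau})).\]
The norms of $f_1$, $f_J$ and $\one_Z$ are $O(g)$. Therefore, for $t_0\leq t\prec T$,
\begin{equation}\label{e-factor}
(M_tf_1,f_J)=\frac{1+O(g^{-\tau})}{4\pi g}(M_tf_1,\one_Z)(M_tf_J,\one_Z)+O(g^{-10}).
\end{equation}

\emph{Step 2: survival.} Consider the vectors in the strip about $\beta_1$ whose forward ideal endpoint lies on the side of $Z$, and project this endpoint to $\beta_1$. By translation invariance the image measure is $m_1$ times arc length, where
\[m_1=\int_{w_1-1}^{w_1}\Big(\frac12+\frac1\pi\arctan\sinh u\Big)\cosh u\,du,\qquad m_1b_1\asymp\hat b_1.\]
For the strips defining $f_J$, the corresponding constant is $\frac1\pi+O(g^{-2})$.

A geodesic that leaves $Z$ never returns. It leaves through the lift at the end of $\sigma$ exactly when its endpoint lies in $I_\sigma$, and it does so no earlier than time $d_\sigma-w_1$. Also, from any point of the hyperbolic plane, the directions that cross a given geodesic later than time $t$ have measure $O(e^{-t})$. So late crossings of the initial boundary lift are negligible. Using \eqref{e-nest}, we get
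\[1-\frac{\mathcal G_1(t+1)}{b_1}-O(g^{-2})\leq\frac{(M_tf_1,\one_Z)}{m_1b_1}\leq1+O(g^{-2}).\]
The same bounds hold for $\pi(M_tf_J,\one_Z)/z_J$, with $\sum_J\mathcal G_j(t+1)/z_J$ on the left.

\emph{Step 3.} A geodesic that crosses from $Z$ into the funnel of $\beta_j$ spends time $1+O(g^{-2})$ in the strip there. Hence
\[\int_{t_0}^D(M_tf_1,f_J)\,dt\leq(1+O(g^{-2}))\,m_1N(D)+O(g^{-5}).\]
The last term accounts, when $1\in J$, for pairs of points at distance at least $t_0$ in the two strips of a single lift of $\beta_1$. With \eqref{e-factor} and Step 2 this proves (1), since $1/(4\pi^2g)=2/A$.

For (2) we have $w_1=0$. Fix $\sigma$ with $t_0<d_\sigma\leq D$, and consider the vectors with endpoint in $I_\sigma$. The visual measure decays exponentially along a geodesic. So all but a fraction $O(1/g)$ of these vectors start within $\log g+1$ of the initial point of $\sigma$, and have an endpoint that projects to the terminal lift within $\log g$ of the end of $\sigma$. They cross the strip of $f_J$ between the times $d_\sigma$ and $d_\sigma+4\log g$. Thus
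\[(1-O(1/g))\,m_1N(t_0,D)\leq\int_{t_0}^{D+t_0}(M_tf_1,f_J)\,dt,\]
and we conclude by \eqref{e-factor} and Step 2.
\end{proof}

\section{Comparison of volumes}\label{s-comp}
Let $s_{j,\Delta}$ be the type obtained from $s$ by replacing $b_1$ and $b_j$ with the single length $b_1+b_j+2\Delta$. For $s=(h;z)$ with one boundary component, put
\[\bar q(\Delta)=\frac1z\int_0^{z+2\Delta}q(h-1;y,z+2\Delta-y)\,dy.\]
We show that $q(s)$ is approximately an average of these quantities.

\subsection{Removing a pair of pants}
\begin{proposition}\label{p-down}
Let $s$ be admissible, $2t_0\leq D\prec T$ and $\mathcal E=(D^{-1}+g^{-\tau})\rho W(s)$.
\begin{enumerate}
\item If $1\notin J$ and $\hat z\leq10z_J$, then
\[q(s)\leq\frac1{D-t_0-1}\sum_{j\in J}\frac{b_j\coth(b_j/2)}{z_J}\int_0^Dq(s_{j,\Delta})\,d\Delta+O(\mathcal E).\]
\item If $n=1$ and $z\geq1$, then $\displaystyle q(s)\leq\frac1{D-t_0-1}\int_0^D\bar q(\Delta)\,d\Delta+O(\mathcal E)$.
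\end{enumerate}
\end{proposition}

\begin{proof}
In case (2) take $J=\{1\}$. Integrate Proposition \ref{p-count}(1) over the expanders in $\cH$. By Lemma \ref{l-exp}, \eqref{e-gapsum} and $D(\hat z+D)/g\prec g^{-\tau}$,
\begin{equation}\label{e-down1}
\frac{2b_1z_J}A(D-t_0-1)\big(q(s)-O(g^{-\tau}\rho W(s))\big)\leq\langle\one_\cH\,N(D-1)\rangle_s.
\end{equation}
Each arc $\sigma$ counted on the right has $\Delta(P_\sigma)\leq D$, by \eqref{e-nest}. We divide these arcs into three classes.

\emph{(a) $Z\setminus P_\sigma$ is disconnected.} Bound these arcs by the whole gap of $P_\sigma$. By Lemma \ref{l-adj} they contribute $\prec b_1Dn^2g^{-2}\rho W(s)$.

\emph{(b) $Z\setminus P_\sigma$ is connected and $\sigma\not\subset P_\sigma$.} Fix $P=P_\sigma$ and put $Z'=Z\setminus P$. A lift of $\sigma$ leaves the lift of $P$ through a lift $\tilde\gamma$ of a new cuff $\gamma$. The terminal boundary lift lies beyond $\tilde\gamma$, at distance at most $d_\sigma-w_1\leq D-1$ from it. The perpendicular from $\tilde\gamma$ to that lift projects to an orthogonal ray of $Z'$, which meets itself or $\partial Z'$ by time $D-1$. Its foot therefore lies in a gap of $Z'$ on $\gamma$ with $\Delta\leq D$. The ideal interval of $\sigma$ contains no limit point of $Z$, so it projects entirely into this gap.

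Consider the map that sends a point of $G_1(P)$, whose ray leaves $P$ through $\gamma$, to the projection of its ideal endpoint on $\gamma$. This map depends only on $P$, while the gaps of $Z'$ depend only on $Z'$. Averaging over the twists, the intervals $I_\sigma$ of class (b) in $G_1(P)$ have mean total length at most
\[|G_1(P)|\sum_\gamma\frac{\mathcal G^{Z'}_\gamma(D)}{\ell(\gamma)}.\]
Apply \eqref{e-gapsum} to $Z'$, and then integrate over $P$ as in Lemma \ref{l-adj}. Class (b) contributes $\prec b_1\big(D(\hat z+D)/g\big)^2\rho W(s)$.

Since $\hat z\prec z_J$, the contributions of (a) and (b) are both $O(g^{-\tau})\cdot b_1z_JDg^{-1}\rho W(s)$.

\emph{(c) $Z\setminus P_\sigma$ is connected and $\sigma\subset P_\sigma$.} In case (1), $P_\sigma$ merges $\beta_1$ with some $\beta_j$, $j\in J$. In case (2) it is splitting. Bound these arcs by the whole gap again. By \eqref{e-gap2}, \eqref{e-dm2} and \eqref{e-wratio}, the pants with $\Delta<0$ contribute $\prec b_1\hat zg^{-1}\rho W(s)$. For $0\leq\Delta\leq D$ use \eqref{e-dm3}; its term $e^{-\Delta}$ gives an error of the same size. Dividing \eqref{e-down1} by $2b_1z_J(D-t_0-1)/A$ completes the proof.
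\end{proof}

\subsection{Gluing a pair of pants}
Put
\[L_*=(1-\delta)\log g,\qquad x_*=(L-\log g)_++\delta\log g.\]
By \eqref{e-range}, each of $x$, $L/2$ and $L-x_*$ is at most $L_*$. Call a subset of the boundary of a surface \emph{small} if it is a union of $O(1)$ intervals of total length $O(T)$.

\begin{lemma}\label{l-glue}
Let $s'$ be an admissible type with at most four boundary components. Glue a fixed pair of pants $P$ to $Z'$ of type $s'$, along one or more cuffs and with uniform twists, to form $Z$. Assume that all cuffs of $P$ and all boundary components of $Z'$ have length at least $x_*$. Assume also that some small set $E$, depending only on $P$, contains the endpoints of all geodesic arcs in $P$ of length at most $2\log g$ with both ends on the glued cuffs.

Consider the event that $Z'\in\cH$ and that $\partial Z'$ is crossed by a figure-eight of length at most $L$, or by a simple closed geodesic of length at most $x$. Its normalized volume is $\prec g^{-\tau}\rho W(s')$.
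\end{lemma}

\begin{proof}
Call a pair of pants $P'\subset Z'$ \emph{$E$-local} if it is generated by a simple essential arc that is homotopic to a path of length at most $4\log g$ with endpoints in $E$.

\emph{Step 1: local pairs of pants are rare.} Let $E$ be any small set, rotated uniformly and independently on each boundary component. We claim that the measure $dm$, multiplied by the probability that $P'$ is $E$-local, is
\begin{equation}\label{e-local}
\prec g^{-1}T_\Delta^2\,e^\Delta d\Delta,\qquad T_\Delta=T+\Delta_-.
\end{equation}
Let $d\leq4\log g$ be the length of the orthogeodesic in the generating class. By \eqref{e-trig}, $\cosh d-1\succ e^\Delta$. Two points on the end geodesics at signed distances $a,a'$ from its feet are at a distance whose hyperbolic cosine is
\[\cosh d\cosh a\cosh a'-\sinh a\sinh a'\geq(\cosh d-1)\cosh a\cosh a'.\]
So both feet are within $O(T_\Delta)$ of $E$. A given foot on $\beta_i$ has this property with probability $\prec T_\Delta/\hat b_i$.

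If the feet lie on different components, \eqref{e-local} now follows from \eqref{e-dm2}. Otherwise they divide $\beta_i$ into arcs of lengths $\theta$ and $b_i-\theta$, and the other two cuffs have lengths at most $\theta+d$ and $b_i-\theta+d$. If $P'$ is splitting, this gives $|y_1-\theta|\leq d+2\Delta_-$, so $y_1$ is confined to a set of measure $O(T_\Delta)$. If one of those two cuffs is a boundary component $\beta_j$, it gives $b_j\leq d-\Delta\prec T_\Delta$. In both cases \eqref{e-local} follows from \eqref{e-dm2}.

By \eqref{e-wratio} and Lemma \ref{l-dis}(3), for $0\leq D\prec\log g$ we conclude that
\begin{equation}\label{e-local2}
\big\langle\one_\cH\cdot\#\{E\text{-local }P';\ \Delta(P')\leq D\}\big\rangle_{s'}\prec T^2e^Dg^{-1}\rho W(s').
\end{equation}
The part with disconnected complement is smaller by a factor $1/g$. This step holds for admissible types with at most five boundary components, of any lengths.

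For an $E$-local $P'$, let $E'$ be the set of points of its new cuffs within distance $2\log g$ of $E$ inside $P'$. Cutting $P'$ along the generating orthogeodesic leaves an annulus around each new cuff, and the projection of this annulus to the cuff is $1$-Lipschitz. So $E'$ lies within $2\log g$ of the projections of $E$ and of the two sides of the orthogeodesic. Hence $E'$ is contained in a small set that depends only on $P'$ and $E$.

\emph{Step 2.} Let $\alpha$ be a crossing geodesic as in the statement. We claim that one of the following holds.
\begin{itemize}
\item[(I)] There is an $E$-local $P'$ with $\Delta(P')\leq L_*+O(1)$.
\item[(II)] There are an $E$-local $P'$ with $0\leq\Delta(P')\leq L$, and an $E'$-local $P''\subset Z'\setminus P'$ with $\Delta(P')+\Delta(P'')\leq L$.
\end{itemize}
The arcs of $\alpha$ in $Z'$ are essential and have their endpoints in $E$. Such an arc $\xi$ is simple, or consists of two legs and a loop. In the second case one leg and the loop form an embedded lasso. This lasso is essential, because the distance from a boundary lift increases strictly along a geodesic that leaves it. So in both cases $\xi$ gives an $E$-local pair of pants with $\Delta\leq\ell(\xi)$.

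Thus (I) holds if $\alpha$ is simple, or if there are at least two arcs. It also holds if the only arc $\xi$ is simple: then a lobe of $\alpha$ lies in $P$, so $\ell(\xi)\leq L-x_*$. It remains to treat a single arc $\xi$, formed by a loop $a$ based at $p$ and two legs. The legs together form a simple arc $\xi_1$.

Suppose that $\xi_1$ is inessential. Then both legs, lifted from $p$, end on the same boundary lift, at some distance $u$ from $p$. The second lobe of $\alpha$ is homotopic into $P$. Its translation length is at least $x_*$ and its axis is at distance at least $u$ from $p$, so its length is at least $x_*+2u-O(1)$. Replacing the leg of the lasso by the perpendicular from $p$, we get $\Delta\leq u+\ell(a)\leq L-x_*+O(1)$. This is (I).

Suppose that $\xi_1$ is essential, and let it generate $P'$. If (I) fails, then $L_*<\Delta(P')\leq\ell(\xi_1)$, so $\ell(a)<x_*$. Hence the simple closed geodesic $c$ homotopic to $a$ is not a boundary component of $Z'$. It is not a new cuff of $P'$ either, since otherwise $2\Delta(P')\leq\ell(c)+\ell(\xi_1)\leq L$. The loop $a$ does not cross $\xi_1$, so $c$ lies in the interior of $Z'\setminus P'$.

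The loop therefore defines a simple essential arc of $Z'\setminus P'$. Let it generate $P''$. The new boundary curves of $P'\cup P''$ are homotopic to boundary curves of a regular neighbourhood of $\partial Z'\cup\xi$, so $\Delta(P')+\Delta(P'')\leq\ell(\xi)\leq L$. Finally, $\xi$ is homotopic to a path in $P'$, followed by this essential arc, followed by a path in $P'$. Being geodesic, $\xi$ has the same form. Its middle part has endpoints in $E'$, so $P''$ is $E'$-local. This is (II).

\emph{Step 3.} By \eqref{e-local2}, case (I) has normalized volume $\prec T^2g^{-\delta}\rho W(s')$. In case (II), if $Z'\setminus P'$ is connected, apply \eqref{e-local2} to it with $D=L-\Delta(P')$, and then integrate over $P'$ using \eqref{e-local}. If it is disconnected, use the sentence after \eqref{e-local2}. The total is $\prec T^4Le^Lg^{-2}\rho W(s')$. Both bounds are $\prec g^{-\tau}\rho W(s')$.
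\end{proof}

\begin{proposition}\label{p-up}
Let $s$ be admissible.
\begin{enumerate}
\item If $2\leq n\leq4$, all $b_i\geq x_*$, $j\neq1$ and $T\leq D\prec T$, then
\[q(s)\geq\frac1D\int_0^Dq(s_{j,\Delta})\,d\Delta-O(g^{-\tau/2}\rho W(s)).\]
\item If $n=1$ and $z\geq S^2$, then $\displaystyle q(s)\geq\frac1S\int_0^S\bar q(\Delta)\,d\Delta-O(g^{-\tau/2}\rho W(s))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $J=\{j\}$ in (1), and $J=\{1\}$, $D=S$ in (2). Consider the corresponding pants $P$ with connected complement and $t_0\leq\Delta\leq D$. In (2) we also require $y_1,y_2\geq3S$. The ranges left out affect the stated averages only within the error term.

By \eqref{e-trig}, the principal arc has length $\Delta<d\leq\Delta+O(1)$. By \eqref{e-trig} and \eqref{e-dm}, counting both orientations in the splitting case,
\[B(d)\,dm=\big(1+O(\tfrac1g)\big)\frac{2b_1b_j}A\,d\Delta,\qquad2B(d)\,dm=\big(1+O(\tfrac1g)\big)\frac{2b_1}A\,dy_1d\Delta,\]
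respectively.

The new cuffs are longer than $L$ and $x$, so $P$ contains no forbidden geodesic. A geodesic arc of $P$ with both ends on the new cuffs must cross the principal arc. The projection argument in Step 1 of Lemma \ref{l-glue} shows that the endpoints of the short ones lie in a small set. So that lemma applies: for each $P$, the glued surfaces that lie in $\cH$ have normalized volume at least $q(s')-O(g^{-\tau}\rho W(s))$. This bounds $\langle\one_\cH\,N(t_0,D+O(1))\rangle_s$ from below.

For an upper bound, use Proposition \ref{p-count}(2) on expanders. On the other surfaces use $N\leq b_1$ and Lemma \ref{l-exp}. We get
\[\langle\one_\cH\,N(t_0,D+O(1))\rangle_s\leq\frac{2b_1z_JD}A\big(q(s)+O(g^{-\tau}\rho W(s))\big).\]
Comparing the two bounds gives the result.
\end{proof}

\begin{lemma}\label{l-one}
Let $(h;z)$ and $(h';z')$ be admissible types with $z,z'\geq S^2$, $|h-h'|\prec1$ and $|z-z'|\prec T$. Then
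\[q(h';z')=q(h;z)+O(g^{-\tau/2}\rho W(h;z)).\]
\end{lemma}

\begin{proof}
All types below have weight $\prec W(h;z)$, and $\approx$ denotes equality up to the stated error. Let $y_1,y_2\geq3S$ and $0\leq y_1+y_2-z\leq2S$. By Propositions \ref{p-down}(1) and \ref{p-up}(1), with the longer boundary component as target,
\[q(h-1;y_1,y_2)\approx\frac1D\int_0^Dq(h-1;y_1+y_2+2\Delta)\,d\Delta\qquad(T\leq D\prec T).\]
Subtracting two of these identities, we see that $q(h-1;y_1,y_2)$ is $\approx$ the average of $q(h-1;\cdot)$ over $[v,v+T]$, whenever $3T\leq v-z\prec T$. By Propositions \ref{p-down}(2) and \ref{p-up}(2) with $D=S$, the same is true of $q(h;z)$.

Using one interval for both $z$ and $z'$ gives $q(h;z)\approx q(h;z')$. The same fact in genus $h-1$ shows that the average is $\approx q(h-1;z)$. So $q(h;z)\approx q(h-1;z)$, and we repeat this boundedly many times.
\end{proof}

\subsection{The maximum principle}\label{ss-max}
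Define the reference type and volume
\[s_0=(g-2;T),\qquad R=R(L,x)=q(s_0).\]

\begin{theorem}\label{t-comp}
If $\kappa$ is large enough in terms of $\eps$ and $\delta$, the following hold.
\begin{enumerate}
\item $\rho\prec\max\{R,\ \exp(-g^{1-\eps/2})\}$.
\item If $k\leq4$, $2\leq n\leq4$, $z\leq2T$ and $\max b_i\geq\frac15\log g$, then
\[q(s)\leq R+O(g^{-\tau/2}\rho W(s)).\]
If moreover all $b_i\geq x_*$, this holds with equality.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may assume $\rho>\exp(-g^{1-\eps/2})$. Choose $s$ with
\begin{equation}\label{e-max}
q(s)\geq\tfrac12\rho W(s).
\end{equation}
By Lemma \ref{l-dis}(1), $\log W(s)\prec g^{1-\eps/2}$, so $s$ is admissible.

\emph{Step 1: $z>n+\nu\log g$.} On a surface of type $s$, widen the collars of widths $w_i$ at unit speed, and stop each one when it first touches itself or another. A collar widened by $t\geq1$ has area $\succ e^t$. So at least half of them stop by time $\log(g/n)+O(1)$. Each contact gives a simple essential arc. Hence there are at least $n/4$ pairs of pants along the boundary with $\Delta\leq D:=2\log(g/n)+O(1)$.

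Suppose that $z\leq n+\nu\log g$. By the last term of \eqref{e-weight}, for $\Delta\leq D$,
\[W(s,\Delta)\prec W(s)\exp\big(-(1-\nu)\min\{\Delta,(1+4\nu)\log g\}\big).\]
Sum \eqref{e-adj} over $i$ and use $\hat z\leq2n+\log g$. We obtain
\[\frac{q(s)}{\rho W(s)}\prec\frac{n\log^2g}g\big(e^{\nu D}+e^Dg^{-1-2\nu}\big)\prec\log^2g\,\Big(\Big(\frac ng\Big)^{1-2\nu}+g^{-2\nu}\Big)=o(1).\]
This contradicts \eqref{e-max}.

\emph{Step 2: $n=2$.} If $n\geq3$, let $\beta_1$ be a shortest boundary component and let $J$ consist of all the others. By Step 1, $\hat z\leq3z_J$ and
\[\sum_{j\in J}b_j\coth(b_j/2)\leq z_J+2n\leq4z_J.\]
Also $W(s_{j,\Delta})\leq e^{4-\kappa}W(s)$ for $0\leq\Delta\leq T$. Proposition \ref{p-down}(1) with $D=T$ gives
\[q(s)\leq(5e^{4-\kappa}+o(1))\,\rho W(s).\]
If $n=1$, use Proposition \ref{p-down}(2) with $D=2t_0$. The types in $\bar q$ have weight at most $e^{3-\kappa}W(s)$, and $2D/z\leq4C_1/\nu$. So
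\[q(s)\leq\big(3(1+4C_1/\nu)e^{3-\kappa}+o(1)\big)\rho W(s).\]
We now fix $\kappa$ so that both constants are less than $\frac14$. Then both cases contradict \eqref{e-max}.

\emph{Step 3.} Apply Proposition \ref{p-down}(1) with $D=T$ and the longer boundary component as target. Up to $o(\rho W(s))$, it bounds $q(s)$ by the average of $q(h;v)$ over $z\leq v\leq z+2T$. The part $v<S^2$ is negligible. By Lemma \ref{l-one},
\[q(s)\leq q(h';z')+o(\rho W(s))\]
for every type $(h';z')$ with $|h'-h|\prec1$, $|z'-z|\prec T$ and $z'\geq T$.

If $2k+z/T$ exceeds a suitable constant, we can raise the genus or shorten the boundary by a bounded amount so that $W(h';z')\leq W(s)/4$. This contradicts \eqref{e-max}. So $2k+z/T\prec1$, and we may take $(h';z')=s_0$. Then $\frac12\rho W(s)\leq R+o(\rho W(s))$, which proves (1).

For (2), merge the boundary components one at a time into the longest one, using Proposition \ref{p-down}(1) with $D=T$. The factors $\coth(b_j/2)$ are $1+O(g^{-1/5})$, and all types that occur have weight $\prec W(s)$. We reach an average of volumes $q(h;v)$ with $v\prec T$, in which the part $v<S^2$ has mass $O(1/S)$. By Lemma \ref{l-one}, the other terms equal $R+O(g^{-\tau/2}\rho)$. If all $b_i\geq x_*$, Proposition \ref{p-up}(1) gives the reverse inequality at each step.
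\end{proof}

\section{Lower bound}\label{s-low}
We now let $L$ and $x$ vary, and write $q_L$ and $\rho_L$ to show the dependence on $L$. Both are non-increasing in $L$.

\subsection{Varying the length bound}
Let $s_*$ be either $s_0$ or the type of closed surfaces of genus $g$. A figure-eight of length $O(\log g)$ in such a surface lies in a pair of pants with interior cuffs.

If the cuffs are distinct, with lengths $y=(y_1,y_2,y_3)$, let $s_y$ be the type of the complement. By Theorem \ref{t-int}, these figure-eights are counted by the measure
\[d\mu=\frac1{2A}\prod_{i=1}^32\sinh\frac{y_i}2\,dy_i=\frac4{\pi^2g}\,du_1du_2du_3,\qquad u_i=\cosh\frac{y_i}2.\]
The factor $\frac12$ accounts for the order of the lobes. By \eqref{e-eight}, the density of $\ell(y)$ under the restriction of $\mu$ to $y_1,y_2>x$ is
\begin{equation}\label{e-psi}
\begin{aligned}
\psi(\ell,x)&=\frac{2\sinh(\ell/2)}{\pi^2g}\,\Big|\Big\{u_1,u_2>\cosh\tfrac x2;\ 2u_1u_2\leq\cosh\tfrac\ell2-1\Big\}\Big|\\
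&=\frac{e^\ell}A\big((\ell-2x)_++O(1)\big).
\end{aligned}
\end{equation}
For $x=0$ this is the computation of \cite[Section 3]{HSWX}.

If two cuffs coincide, the pair of pants closes up to a one-holed torus. Let $c$ be the length of the repeated cuff and $y$ the length of the boundary. These figure-eights are counted by a measure
\begin{equation}\label{e-torus}
\prec g^{-1}\sinh(y/2)\,c\,dc\,dy,
\end{equation}
under which their length has density $\prec\ell^2e^{\ell/2}/g$, by \eqref{e-eight}.

A surface in $\cH_{L,x}\setminus\cH_{L',x}$ contains a figure-eight with length in $(L,L']$, and the complement of its pair of pants lies in $\cH_{L,x}$. Therefore
\begin{equation}\label{e-first}
q_L(s_*)-q_{L'}(s_*)\leq\int_{\substack{L<\ell(y)\leq L'\\ y_1,y_2>x}}(q_L+\qd_L)(s_y)\,d\mu+\mathcal T,
\end{equation}
where $\mathcal T$ is the corresponding integral against \eqref{e-torus}.

\begin{lemma}\label{l-der}
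Let $L<L'\leq L+1$ and $x<x'$ satisfy \eqref{e-range}.
\begin{enumerate}
\item $R(\frac12\log g,0)=1+o(1)$.
\item $R(L,x)-R(L,x')\prec\rho_L\,(e^{x'}-e^x)$.
\item $\displaystyle R(L,x)-R(L',x)\leq\big(R(L,x)+o(\rho_L)\big)\int_L^{L'}\frac{e^\ell}A\big((\ell-2x)_++C\big)\,d\ell$.
\item Suppose $x\leq(L-\log g)_+$. In the closed case suppose also $L\geq(1-\nu)\log g$. Then
\[q_L(s_*)-q_{L'}(s_*)\geq\big(R(L',x)-o(\rho_{L'})\big)\Big(1-\frac{3\delta}\eps\Big)\int_L^{L'}\Lambda(\ell)\,d\ell.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1)--(3), all complements that occur have weight $O(1)$, because their data include the boundary component of length $T$.

(1) By Theorem \ref{t-vol}, $\langle1\rangle_{s_0}=1+o(1)$. Apply \eqref{e-first} between the lengths $0$ and $\frac12\log g$. By Lemma \ref{l-dis} and \eqref{e-psi}, the loss is $O(g^{-1/2}\log g)$.

(2) Cut along a simple closed geodesic of length $y\in(x,x']$. The measure is at most $4\sinh^2(y/2)\,dy/y\prec e^ydy$, and the complement has normalized volume $O(\rho_L)$.

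(3) In \eqref{e-first} use Theorem \ref{t-comp}(2), Lemma \ref{l-dis}(3), \eqref{e-psi} and \eqref{e-torus}.

(4) Let $x_*$ be the value corresponding to $L'$. Consider pairs of pants with $L<\ell(y)\leq L'$ and
\[y_1,y_2>x_*,\qquad y_1+y_2\geq L-\nu\log g,\qquad y_3\geq L-\nu\log g.\]
The last two conditions remove only a proportion $O(g^{-\nu/2})$ of the region in \eqref{e-psi}. Moreover
\[\ell-2x_*=\min\{\ell,2\log g-\ell\}-2\delta\log g+O(1),\]
and the minimum is at least $\eps\log g$. So these pairs of pants have $\mu$-measure at least $(1-3\delta/\eps)\int_L^{L'}\Lambda$.

All their cuffs are longer than $x_*>x$. Their other two figure-eights have length at least $\min\{y_1,y_2\}+y_3>L'$. We have $W(s_y)\prec1$ if $s_*=s_0$, and $W(s_y)\prec g^{7\nu}$ in the closed case. Apply Theorem \ref{t-comp}(2) for $\cH_{L',x}$, and then Lemma \ref{l-glue} with $E$ the whole boundary of the pair of pants. For each $y$, the glued surfaces having no other geodesic forbidden by $\cH_{L',x}$ have normalized volume at least
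\[R(L',x)-O(g^{7\nu-\tau/2}\rho_{L'}).\]
Each of them lies in $\cH_{L,x}\setminus\cH_{L',x}$ and is counted only once.
\end{proof}

By (2) and (3), $R$ is Lipschitz in each variable. As long as $R\geq\exp(-g^{1-\eps/2})$, Theorem \ref{t-comp}(1) gives $\rho\prec R$. In that range, (2)--(4) are bounds for the logarithmic derivatives of $R$.

\subsection{Proof of the lower bound}\label{ss-low}
Since $\eps$ is arbitrary, it suffices to prove Theorem \ref{mt-1} for $L\leq(2-2\eps)\log g$. We may also assume $\Lambda(L)\geq1/\log g$. Indeed, for smaller $L$ the upper bound is trivial and the lower bound follows by monotonicity. Then $L\geq(1-\nu)\log g$. Put $\omega=3\log\log g$. Uniformly for $L\leq\ell\leq L+\omega$,
\begin{equation}\label{e-Lam}
\Lambda(\ell)=(1+o(1))\,\Lambda(L)\,e^{\ell-L}.
\end{equation}

Take $x=(L-\log g)_+$. Start from $R(\frac12\log g,0)$. First increase the second variable to $x$, and then increase the first variable to $\ell\in[L,L+\omega]$. By Lemma \ref{l-der}(1)--(3),
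\[\log R(\ell,x)\geq-o(1)-C(e^x-1)-(1+o(1))\frac{e^\ell}A(\ell-2x+C).\]
The right side is $O(g^{1-\eps}\log g)$. So, by continuity, the condition $R\geq\exp(-g^{1-\eps/2})$ holds along the whole path.

We have $L-2x=\min\{L,2\log g-L\}$ and $e^x-1\leq e^L/g=o(\Lambda(L))$. Hence
\[R(\ell,x)\geq(1-o(1))\exp\big(-(1+o(1))\Lambda(L)e^{\ell-L}\big).\]
Apply Lemma \ref{l-der}(4) to closed surfaces, on a fine partition of $[L,L+\omega]$. With \eqref{e-Lam}, this gives
\begin{align*}
\Prob(\nsys>L)\geq\Prob(\cH_{L,x})&\geq\Big(1-\frac{3\delta}\eps-o(1)\Big)\int_{\Lambda(L)}^{\Lambda(L)\log^3g}e^{-(1+o(1))v}\,dv\\
&\geq\Big(1-\frac{4\delta}\eps\Big)e^{-(1+o(1))\Lambda(L)}.
\end{align*}
Choosing $\delta\leq\eps\eta/4$ proves the lower bound in Theorem \ref{mt-1}.\qed

\section{Upper bound}\label{s-upp}
In this section $x=0$ and $\eta'=4\delta/\eps$. Integrate Lemma \ref{l-der}(4) for $s_0$, starting from $\frac12\log g$, and use
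\[\int_{\frac12\log g}^\ell\Lambda=(1+o(1))\Lambda(\ell)-o(1).\]
For $\frac12\log g\leq\ell\leq(2-\eps)\log g$ we obtain
\begin{equation}\label{e-Rup}
R(\ell,0)\leq(1+o(1))\,e^{-(1-\eta')\Lambda(\ell)},\qquad\rho_\ell\prec e^{-(1-\eta')\Lambda(\ell)}.
\end{equation}
If $R$ falls below $\exp(-g^{1-\eps/2})$ on the way, these bounds hold trivially from then on. It remains to pass from $s_0$ to closed surfaces. Let $L$ and $\omega$ be as in Subsection \ref{ss-low}, and put $F(\ell)=\Prob(\nsys>\ell)$.

\subsection{Estimates in the interval $[L,L+\omega]$}
\begin{lemma}\label{l-closed}
We have
\[F(L)-F(L+\omega)\leq\int_L^{L+\omega}R(\ell,0)\,\psi(\ell,0)\,d\ell+O\big(g^{-\nu}(1+\Lambda(L))\rho_L\big).\]
\end{lemma}

\begin{proof}
Sum \eqref{e-first} over a fine partition of $[L,L+\omega]$. By Theorem \ref{t-comp}(2) and Lemma \ref{l-dis}(3), the integrals against $\mu$ give the main term, with an error
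\[\prec g^{-\tau/2}\rho_L\int_{\ell(y)\leq L+\omega}W(s_y)\,d\mu.\]
Put $z=y_1+y_2+y_3\leq2(L+\omega)$. Then $d\mu\prec g^{-1}e^{z/2}dy$ and
\begin{equation}\label{e-Wshort}
W(s_y)\prec1+g^{1+5\nu}e^{-(1-\nu)z/2}.
\end{equation}
So the last integral is $\prec g^{8\nu}(1+\Lambda(L))$. This error is acceptable, since $\tau/2=50\nu$.

In the term $\mathcal T$, the one-holed torus itself lies in $\cH_{L,0}$. By Lemma \ref{l-bers}, its boundary length $y$ is at least $1$. The complement has type $s=(g-1;y)$, and $W(s)$ satisfies \eqref{e-Wshort} with $z=y$. Apply Proposition \ref{p-down}(2) with $D=S$. For $0\leq\Delta\leq S$,
\[\bar q(\Delta)\prec(1+\Delta)\big(1+e^{-(1-\nu)\Delta}W(s)\big)\rho_L,\]
and hence $q_L(s)\prec(S+W(s)/S)\rho_L$. Integrating against \eqref{e-torus} over $c,y\leq L+\omega$, we find
\[\mathcal T\prec(\log g)^C\big(Se^{L/2}g^{-1}+g^{7\nu}S^{-1}\big)\rho_L\prec g^{-\nu}\rho_L.\qedhere\]
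\end{proof}

\subsection{Completion of the proof}
Every closed surface of genus $g$ has a figure-eight of length at most $C\log g$. Apply \eqref{e-first} between $L+\omega$ and $C\log g$. The measures and the weights are bounded by powers of $g$, so
\[F(L+\omega)\leq g^{C'}\rho_{L+\omega}.\]
By \eqref{e-Lam}, $\Lambda(L+\omega)\geq\frac12\Lambda(L)\log^3g$, and $\Lambda(L)\geq1/\log g$. With \eqref{e-Rup}, this gives $F(L+\omega)=o(e^{-\Lambda(L)})$.

By \eqref{e-Rup} again, the error in Lemma \ref{l-closed} is $o(e^{-(1-2\eta')\Lambda(L)})$. For the main term, put $K=L/\min\{L,2\log g-L\}$. By \eqref{e-psi},
\[\psi(\ell,0)=(1+o(1))\,K\Lambda(L)e^{\ell-L}\quad\text{on }[L,L+\omega].\]
Therefore, by \eqref{e-Lam} and \eqref{e-Rup},
\[F(L)\leq\Big(\frac{K}{1-\eta'}+o(1)\Big)e^{-(1-2\eta')\Lambda(L)}.\]
If $L\leq\log g$, then $K=1$. Otherwise $K\leq1/\eps$ and $\Lambda(L)\succ\log g$, so $K=e^{o(\Lambda(L))}$. Choosing $\delta$ so small that $3\eta'\leq\eta$ gives the upper bound in Theorem \ref{mt-1}.\qed

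\end{document}
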